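\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathbf{D}_0}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf The center problem around a degenerate singularity\\ for vector fields with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize degenerate centers of planar analytic vector fields with rational Taylor coefficients and Hamiltonian leading term. For almost every leading term, the centers are the rationally reversible fields if one weight is even, and the centrally symmetric centers are analytically integrable if both weights are odd. For a dense set of homogeneous leading terms, all the centers are described by an algebraic inverse integrating factor. The three statements are false for real coefficients.
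\end{abstract}

\section{Introduction and statement of the main results}

Let the origin be a monodromic singular point of a real analytic system
\[
\dot x=P(x,y),\qquad \dot y=Q(x,y),
\]
and write $\F=(P,Q)^T$. The center problem asks when all the nearby orbits are closed, and which property of $\F$ makes them close. If the point is nondegenerate, that property is analytic integrability \cite{Po,Ly}. If it is nilpotent, it is orbital reversibility \cite{Mo,BM}.

No such answer is known when the linear part is zero. Il'yashenko \cite{Il72} proved that the problem is then algebraically unsolvable: the center conditions are transcendental equations in the Taylor coefficients. There are methods that produce these equations \cite{Me,ADGG,GG}, and degenerate centers have been studied through their complex holonomy \cite{BCL}. Analytic integrability is better understood. It is characterized in \cite{AGaG} when the leading term is Hamiltonian with simple factors, and by Algaba, Garc\'{\i}a and Gin\'e \cite{AGG} for generic nilpotent points. However, many degenerate centers are not integrable, see for instance \cite{AFGR}.

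In this work we show that algebraic characterizations reappear when the Taylor coefficients are rational, or lie in a number field. For the leading terms considered below, each transcendental center condition forces a whole system of algebraic conditions, and these say that the field is integrable, is reversible, or has an inverse integrating factor.

\smallskip

We use the notation of \cite{AGG}. Fix a type $\ty=(t_1,t_2)$ of coprime positive integers, and put $|\ty|=t_1+t_2$, $\D=(t_1x,t_2y)^T$ and $\X_h=(-h_y,h_x)^T$. A function $f$ is quasi-homogeneous of degree $k$ if $f(\varepsilon^{t_1}x,\varepsilon^{t_2}y)=\varepsilon^kf(x,y)$. Given $m\ge1$, let $\HH$ be the space of the complex polynomials
\[
h=\prod_{i=1}^{2m}\left(x^{t_2}-y^{t_1}/z_i\right),\qquad z_1,\dots,z_{2m}\in\C\setminus\{0\}\ \mbox{ distinct}.
\]
They have degree $M=2mt_1t_2$, and their coefficients identify $\HH$ with a Zariski open subset of $\C^{2m}$. For a field $K\subset\R$, let $\HH^+(K)$ be the set of those $h\in\HH$ which have coefficients in $K$ and no real $z_i$. Up to a constant factor, $\HH^+(\R)$ consists of all the quasi-homogeneous polynomials with simple factors for which $\X_h$ is monodromic. We consider analytic vector fields
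\begin{equation}\label{field}
\F=\X_h+\cdots,\qquad h\in\HH^+(\R),
\end{equation}
where the dots are terms of higher quasi-homogeneous degree.

A {\em radial change} is a formal transformation $(x,y)\mapsto(u^{t_1}x,u^{t_2}y)$ with $u=1+u_1+u_2+\cdots$, where $u_j$ is a quasi-homogeneous rational function of degree $j$ whose denominator is a power of $h$. Put
\[
\iota(x,y)=\left((-1)^{t_1}x,(-1)^{t_2}y\right).
\]
If $t_1t_2$ is even then $\iota$ is a reflection. In this case we call $\F$ {\em rationally reversible} if some radial change makes the equation of its orbits invariant under $\iota$. Denominators are allowed in order to cover the Hamiltonian centers $\X_{h+g}$, whose orbits are sent to those of $\X_h$ by $u=(1+g/h)^{1/M}$.

Thin sets are understood in the sense of Hilbert's irreducibility theorem \cite[Ch.~9]{Se}. When $\HH^+(\Q)$ is ordered by height, its thin subsets have density zero \cite[Ch.~13]{Se}. Our first result is the following.

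\begin{theorem}\label{main}
Let $K\subset\R$ be a number field. For every $h\in\HH^+(K)$ outside a thin set, and every vector field (\ref{field}) with Taylor coefficients in $K$, the following hold.
\begin{description}
\item[a)] Assume that $t_1t_2$ is even. Then the origin is a center if, and only if, $\F$ is rationally reversible.
\item[b)] Assume that $t_1t_2$ is odd and $\F(-\x)=-\F(\x)$. Then the origin is a center if, and only if, $\F$ is analytically integrable.
\end{description}
\end{theorem}

The thin set depends only on $K$, $\ty$ and $m$. No genericity is required of the higher order terms. The second result treats homogeneous leading terms with no symmetry assumption.

\begin{theorem}\label{main2}
Let $\ty=(1,1)$ and $M=2m\ge4$. There is a subset of $\HH^+(\Q)$, dense in $\HH^+(\R)$, whose elements $h$ have the following property. A vector field (\ref{field}) with rational Taylor coefficients has a center at the origin if, and only if, there are an odd integer $j\ge1$ and a formal power series $f=h+\cdots$ such that $f^{1+j/M}$ is an inverse integrating factor, that is,
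\begin{equation}\label{iif}
(M+j)\,\nabla f\cdot\F=Mf\,\mathrm{div}\,\F .
\end{equation}
\end{theorem}

In the situation of Theorem \ref{main} the center problem is algebraically solvable over $K$, in the following sense.

\begin{corollary}\label{cor}
Let $h$ be as in Theorem \ref{main}, and let $E$ be the affine space of real polynomial fields (\ref{field}) of degree at most $n$, assumed odd if $t_1t_2$ is odd. There is an algebraic subset of $E$, defined over $K$, which consists of centers and contains every center with coefficients in $K$.
\end{corollary}

The arithmetic hypothesis on $\F$ cannot be removed.

\begin{proposition}\label{sharp}
Let $m\ge2$ and $h\in\HH^+(\R)$. There is a real quasi-homogeneous polynomial $\mu$ such that $\X_h+\mu\D$ has a center but is not analytically integrable. This field is not rationally reversible if $t_1t_2$ is even. If $t_1t_2$ is odd, the field is odd and (\ref{iif}) has no solution $f=h+\cdots$ with $j$ odd.
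\end{proposition}

\begin{remark}
Some leading terms must be excluded too. For $h=x^4+y^4$ the odd field $\X_h+xyh\,\D$ is reversible, hence a center, and it is not analytically integrable.
\end{remark}

The center conditions are iterated integrals over the real oval of the complex curve $h=1$. We use transcendence theory to show that they also vanish on every loop obtained from the oval by moving $h$. The tools are W\"ustholz's analytic subgroup theorem for Theorem \ref{main} and the theory of $G$-functions for Theorem \ref{main2}. The resulting relations then determine the holonomy. Spreading the vanishing of an integral by monodromy is an idea of Il'yashenko \cite{Il69}, and the successive removal of exact forms is the method of Fran\c{c}oise \cite{Fr}. Braden \cite{Br} used W\"ustholz's theorem in a similar spirit for spectral curves. Centers with an algebraic inverse integrating factor were studied in \cite{AFGR}; the new part of Theorem \ref{main2} is that there are no others.

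We do not treat non-Hamiltonian leading terms, nor non-symmetric fields of odd type $\ty\ne(1,1)$. We expect Theorem \ref{main2} to hold outside a thin set, but we prove it only on a dense set.

\section{The equation of the orbits}

Let $C=\{h=1\}\subset\C^2$ and $p=(1,0)\in C$. Let $\gamma=C\cap\R^2$ be the real oval, seen as a counterclockwise loop based at $p$. The $M$-th roots of unity act on the smooth curve $C$ by $\varepsilon(x,y)=(\varepsilon^{t_1}x,\varepsilon^{t_2}y)$, and $-1$ acts as $\iota$. The quotient map is
\[
z=y^{t_1}/x^{t_2}:\ C\longrightarrow\mathbb{P}^1\setminus\{z_1,\dots,z_{2m}\}.
\]
It ramifies at most over $0$ and $\infty$, with indices $t_1$ and $t_2$. The small positive loops around the points $z_i$ all induce the same primitive $M$-th root of unity $\zeta$. In particular $C$ is connected.

Functions and $1$-forms on $C$ will always be restrictions of polynomial ones. A function or form $\omega$ has {\em weight} $j$ if $\varepsilon^*\omega=\varepsilon^j\omega$ for all $\varepsilon$. A form of weight $j$ over $K$ with no nonzero period is {\em exact}: it is the differential of a function of weight $j$ over $K$. Since $\iota\gamma=(-1)^{|\ty|}\gamma$ in homology,
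\begin{equation}\label{parity}
\int_\gamma\omega=0\quad\mbox{if $\omega$ has weight $j\not\equiv|\ty|\pmod 2$.}
\end{equation}

We substitute $(\rho^{t_1}x,\rho^{t_2}y)$, with $(x,y)\in C$, in the form $\Omega=Q\,dx-P\,dy=dh+\cdots$. Then $h$ becomes $\rho^M$, and
\begin{equation}\label{Omega}
\Omega=M\rho^M\Big(1+\sum_{j\ge1}a_j\rho^j\Big)\Big(\frac{d\rho}{\rho}-\sum_{j\ge1}\rho^j\omega_j\Big).
\end{equation}
The functions $a_j$ and the forms $\omega_j$ have weight $j$. They depend polynomially on the Taylor coefficients of $\F$, and they are defined over $K$ when $\F$ is. The equation of the orbits is
\begin{equation}\label{orb}
\frac{d\rho}{\rho}=\sum_{j\ge1}\rho^j\omega_j .
\end{equation}
For example, if $\mu$ is quasi-homogeneous of degree $M-|\ty|+j$, the equation of $\X_h+\mu\D$ is
\begin{equation}\label{bern}
\frac{d\rho}{\rho}=\frac{1}{M}\,\rho^j\mu\,\vartheta,\qquad \vartheta=t_1x\,dy-t_2y\,dx .
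\end{equation}

Integration of (\ref{orb}) along a path $\delta$ in $C$ gives the transport map
\begin{equation}\label{chen}
T_\delta(\rho)=\rho+\sum_{n\ge1}\rho^{n+1}\sum_{j_1+\dots+j_l=n}c_{j_1\dots j_l}\int_\delta\omega_{j_1}\cdots\omega_{j_l}.
\end{equation}
The integrals are iterated integrals of length $l$. The coefficients are universal integers, equal to $1$ when $l=1$. The series $T_\gamma$ is the Taylor series of the analytic return map, so the origin is a center exactly when $T_\gamma=\mathrm{id}$. If $\omega_j$ is the only nonzero form, then
\begin{equation}\label{flow}
T_\delta=\exp\Big(\Big(\int_\delta\omega_j\Big)e_j\Big),\qquad e_j=\rho^{j+1}\partial_\rho .
\end{equation}

\subsection{Radial changes}

In these coordinates a radial change is $\tilde\rho=\rho(1+\sum u_j\rho^j)$, with $u_j$ a function of weight $j$ on $C$. It preserves the shape of (\ref{Omega}) and (\ref{orb}). It conjugates all the maps $T_\delta$, $\delta\in\pi_1(C,p)$, by one formal series.

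\begin{lemma}\label{gauge}
\begin{description}
\item[a)] If $u$ has weight $k$, the change $\tilde\rho=\rho(1-u\rho^k)$ keeps $\omega_i$ for $i<k$ and replaces $\omega_k$ by $\omega_k-du$.
\item[b)] Let $\omega_i=0$ for $i<j$, let $n$ be a positive multiple of $M$, and let $c$ be a constant. The change $\tilde\rho=\rho(1+c\rho^n)$ keeps $\omega_i$ for $i<j+n$ and adds $(n-j)c\,\omega_j$ to $\omega_{j+n}$.
\end{description}
\end{lemma}
\begin{proof}
In a) we have $d\tilde\rho/\tilde\rho=d\rho/\rho-\rho^kdu+O(\rho^{k+1})$ along solutions, and $\rho^i=\tilde\rho^{\,i}+O(\rho^{i+k})$. In b) we have $d\tilde\rho/\tilde\rho=(1+nc\rho^n+\cdots)\,d\rho/\rho$ and $\rho^i=\tilde\rho^{\,i}(1-ic\tilde\rho^{\,n}+\cdots)$.
\end{proof}

\subsection{First integrals and inverse integrating factors}

The next lemma, a case of the divisibility argument of \cite[Section 3.2]{AGG}, allows us to return to power series.

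\begin{lemma}\label{poles}
Let $u=g/h^n$ be quasi-homogeneous of positive degree, with $g$ a polynomial. If $\nabla u\cdot\X_h$ is a polynomial, then so is $u$.
\end{lemma}
\begin{proof}
If $n\ge1$ then $h$ divides $\nabla g\cdot\X_h$. The field $\X_h$ is tangent to $h=0$ and vanishes only at the origin. So $g$ is constant on each branch of $h=0$, with value $g(0,0)=0$. As $h$ has simple factors it divides $g$, and we conclude by induction on $n$.
\end{proof}

\begin{lemma}\label{back}
\begin{description}
\item[a)] If a radial change reduces (\ref{orb}) to $d\tilde\rho=0$, then $\F$ is analytically integrable.
\item[b)] Let $j$ be odd. Equation (\ref{iif}) has a power series solution $f=h+\cdots$ if, and only if, a radial change reduces (\ref{orb}) to $d\tilde\rho/\tilde\rho=\tilde\rho^{\,j}\omega$, with $\omega$ of weight $j$, possibly zero.
\end{description}
\end{lemma}
\begin{proof}
a) The series $H=\tilde\rho^{\,M}=h+H_1+\cdots$ satisfies $\nabla H\cdot\F=0$. Each $H_k$ is quasi-homogeneous of degree $M+k$, with a power of $h$ as denominator. If $H_1,\dots,H_{k-1}$ are polynomials then so is $\nabla H_k\cdot\X_h$, and hence so is $H_k$ by Lemma \ref{poles}. Thus $H$ is a formal first integral. By the theorem of Mattei and Moussu \cite{MM} there is an analytic one.

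b) Suppose that the change exists. By (\ref{Omega}) there is a series $V=\rho^{M+j}(1+\sum v_k\rho^k)$, with $v_k$ of weight $k$, such that $\Omega/V=M(\tilde\rho^{\,-j-1}d\tilde\rho-\omega)$. This form is closed, so $f=V^{M/(M+j)}=h+\cdots$ satisfies (\ref{iif}). Since $\mathrm{div}\,\X_h=0$, the argument of a) shows that the terms of $f$ are polynomials.

Conversely, let $f$ satisfy (\ref{iif}). Then
\[
\Omega/f^{1+j/M}=\sum_{k\ge-j}\rho^k\Big(b_k\frac{d\rho}{\rho}+\beta_k\Big)
\]
is closed, $b_{-j}=M$, and $b_k$, $\beta_k$ have weight $k+j$. Closedness means that $db_k=k\beta_k$. So $b_0$ is a constant of odd weight, and it is zero because $M$ is even. Define a radial change by $-(M/j)\tilde\rho^{\,-j}=\sum_{k\ne0}b_k\rho^k/k$. The equation $\Omega=0$ becomes $d\tilde\rho/\tilde\rho=-\tilde\rho^{\,j}\beta_0/M$.
\end{proof}

\section{Periods over the real oval}

The pointed curves $(C,p)$ form a locally trivial fibration over $\HH$. Hence $\pi_1(\HH,h)$, the braid group of $2m$ points in $\C\setminus\{0\}$, acts on $\pi_1(C,p)$. We denote by $\OO$ the orbit of $\gamma$.

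\begin{definition}
A polynomial $h\in\HH^+(K)$ is {\em $l$-generic over $K$} if the following holds. Whenever a $K$-linear combination of iterated integrals, of length at most $l$, of forms defined over $K$ vanishes on $\gamma$, it vanishes on every loop of $\OO$.
\end{definition}

For such $h$, parity is the only reason for which a non-exact form of a given weight can have zero period on the oval.

\begin{lemma}\label{nonzero}
Let $h$ be $1$-generic over $K$, and let $\omega$ be a form over $K$ of weight $j\equiv|\ty|\pmod2$. If $\int_\gamma\omega=0$ then $\omega$ is exact.
\end{lemma}
\begin{proof}
We regard a primitive $\Phi$ of $\omega$ as a multivalued function of $z\in\C\setminus\{0,z_1,\dots,z_{2m}\}$. Its monodromy group $A$ consists of affine maps $\Phi\mapsto\varepsilon^j\Phi+c$. A loop that lifts to a closed loop of $C$ acts as the translation by the corresponding period. So it is enough to prove that $A$ is finite.

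Join a point $z_i$ of the upper half-plane to a point $z_k$ of the lower one by a simple arc. We require that it avoids the other points and crosses $\R$ only once, away from $0$. Let $\Delta$ be a thin disc around the arc and $L=\Delta\cap\R$. Let $\lambda_+$ and $\lambda_-$ be the positive loops around $z_i$ and $z_k$ in the two halves of $\Delta$, based at the initial point of $L$. One of the two half twists $\tau$ supported in $\Delta$ sends $L$ to $\lambda_-\lambda_+^{-1}L$. Its action on $C$ is the identity outside $z^{-1}(\Delta)$.

The oval passes over $L$ along two arcs, which are exchanged by $\iota$. Therefore
\[
\tau\gamma-\gamma=\pm\big(\delta+(-1)^{|\ty|}\iota\delta\big)
\]
in homology, where the closed loop $\delta$ is a lift of $\lambda_-\lambda_+^{-1}$. By genericity $\omega$ has zero period on $\tau\gamma$, and the parity of $j$ gives $2\int_\delta\omega=0$. So $\lambda_+$ and $\lambda_-$ have the same image in $A$.

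Take the base point $z=1$ and use arcs through $1$. We find that the simple loops around the points $z_i$, each drawn in its own half-plane, all act as one map $g$. Let $g_0$ be the action of the loop around $0$. An arc through $-1$ gives $g_0gg_0^{-1}=g$. Hence $A=\langle g,g_0\rangle$ is abelian. Finally, $\omega$ is regular over $z=0$ and $z=\infty$, so $g_0^{t_1}=(g_0g^{2m})^{t_2}=\mathrm{id}$. Thus $A$ is finite.
\end{proof}

\subsection{Abelian integrals}

We need two known results. The first is a consequence of the analytic subgroup theorem \cite{Wu}. It is the case $[0\to J]$ of the subgroup theorem for $1$-motives.

\begin{theorem}[{\cite[Ch.~9]{HW}}]\label{wus}
Let $J$ be a semi-abelian variety over $\Qb$. Let $\gamma\in H_1(J(\C),\Q)$ and $\omega\in H^1_{\mathrm{dR}}(J/\Qb)$ satisfy $\int_\gamma\omega=0$. Then there is a semi-abelian subvariety $B\subset J$ such that $\gamma\in H_1(B(\C),\Q)$ and the class $\omega$ restricts to zero on $B$.
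\end{theorem}

\begin{theorem}[{\cite[Section 10.6]{Se}}]\label{serre}
Let $U$ be a nonempty Zariski open subset of an affine space over a number field $K$, and consider a continuous representation of $\pi_1^{\mathrm{et}}(U)$ in $\mathrm{GL}_n(\Z_\ell)$. For $u\in U(K)$ outside a thin set, the representation of $\mathrm{Gal}(\Qb/K)$ obtained by specializing at $u$ has the same image.
\end{theorem}

\begin{proposition}\label{gen1}
Let $K\subset\R$ be a number field. Every $h\in\HH^+(K)$ outside a thin set is $1$-generic over $K$.
\end{proposition}
\begin{proof}
Fix a prime $\ell$ and apply Theorem \ref{serre} to the local system $H_1(C,\Z_\ell)$ on $\HH$. For $h$ outside a thin set, the image of $\mathrm{Gal}(\Qb/K)$ in $\mathrm{GL}(H_1(C,\Z_\ell))$ contains that of the braid group.

Let $J$ be the generalized Jacobian of the affine curve $C$. The map $C\to J$ based at $p$ is defined over $K$, and it is an isomorphism on $H_1$ and on $H^1_{\mathrm{dR}}$. Let $\omega$ be a form over $K$ with $\int_\gamma\omega=0$. If its class vanishes on two semi-abelian subvarieties of $J_{\Qb}$, it vanishes on their sum. So there is a largest such subvariety $B$, and $\gamma\in H_1(B,\Q)$ by Theorem \ref{wus}.

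As $\omega$ is defined over $K$, the subvariety $B$ is invariant under $\mathrm{Gal}(\Qb/K)$, and so is $H_1(B,\Q_\ell)$. Hence $H_1(B,\Q)$ is invariant under the braid group. It therefore contains the classes of all the loops of $\OO$, and $\omega$ has zero period on them.
\end{proof}

\subsection{Iterated integrals}

Recall that $\sum a_ns^n\in\Q[[s]]$ is a $G$-function if it satisfies a linear differential equation over $\Q(s)$, and both $|a_n|$ and the common denominator of $a_0,\dots,a_n$ grow at most exponentially. These series form a ring. A linear differential system over $\Q(s)$ is called geometric if it is an iterated extension of subquotients of Gauss--Manin connections of smooth proper families.

\begin{theorem}\label{gfun}
\begin{description}
\item[a)] {\rm\cite[Ch.~V, Appendix]{An}} The components of a solution in $\Q[[s]]$ of a geometric system are $G$-functions.
\item[b)] {\rm\cite{Bo,CC}, \cite[Chs.~VI, VII]{An}} Let $f_1,\dots,f_r\in\Q[[s]]$ be $G$-functions which are linearly independent over $\Q(s)$ and whose $\Q(s)$-span is stable under $d/ds$. Then $f_1(1/N),\dots,f_r(1/N)$ are linearly independent over $\Q$ for every large integer $N$.
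\end{description}
\end{theorem}

Baldi, Binyamini and Urbanik \cite{BBU} showed that unexpected relations of bounded degree among periods can be excluded at a dense set of algebraic points of a family. We need a statement of this kind for iterated integrals at rational points, and we prove it directly.

\begin{proposition}\label{gen3}
For each $l$, the polynomials of $\HH^+(\Q)$ that are $l$-generic over $\Q$ are dense in $\HH^+(\R)$.
\end{proposition}
\begin{proof}
Fix a nonempty open set $W\subset\HH^+(\R)$. Choose a general rational line $h_s=h_0+sg$ that meets $W$; here $g(p)=0$. By Zariski's theorem on general line sections, the loops in this line generate $\pi_1(\HH)$. The proof has three steps.

\smallskip
i) {\em The differential system.} Choose polynomial forms $\theta_1,\dots,\theta_b$ over $\Q$ that give a basis of $H^1_{\mathrm{dR}}(C_s)$ for all but finitely many $s$. Every form is a linear combination of these plus a form $du$ with $u(p)=0$. On loops based at $p$ we have
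\[
\int\cdots\eta\,(du)\,\eta'\cdots=\int\cdots\eta\,(u\eta')\cdots-\int\cdots(u\eta)\,\eta'\cdots,
\]
where the first term is omitted if $du$ is the last letter, and the second if $du$ is the first letter. So every iterated integral of length at most $l$ is a combination of the integrals of the $n$ nonempty words of length at most $l$ in the $\theta_i$. The coefficients lie in the field of definition and do not depend on the loop.

Let $I(s)$ be the column of these $n$ integrals over the oval of $h_s$. The field $\partial_s-(g/M)\D$ is tangent to the family $h_s=1$ and to the section $p$. So the derivative of an iterated integral is obtained by applying the Lie derivative along this field to one letter at a time. After the reduction above we get a system $I'=A(s)I$ over $\Q(s)$. It is block triangular with respect to the length, and its diagonal blocks are tensor powers of the Gauss--Manin connection on $H^1(C_s)$. Hence it is geometric.

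Let $\Sigma\subset\C$ be a finite set containing the poles of $A$, the values of $s$ with $h_s\notin\HH$, and those where the $\theta_i$ are not a basis. After a rational translation of $s$ we may assume that $0\notin\Sigma$ and $h_0\in W$. Let $Y$ be the fundamental matrix with $Y(0)=\mathrm{Id}$. Its entries are $G$-functions. Continuation along loops replaces $Y$ by $YS$, where $S$ runs over the monodromy group $\Gamma$. Put $v=I(0)$. For small real $s$ we have $I(s)=Y(s)v$, and the columns of integrals over the loops of $\OO$ are the vectors $Y(s)Sv$, $S\in\Gamma$.

\smallskip
ii) {\em Relations at several points.} Choose nonzero rationals $a_0,\dots,a_n$ such that the sets $a_i^{-1}\Sigma$ are pairwise disjoint. Then the tuple $(Y(a_0s),\dots,Y(a_ns))$ has monodromy group $\Gamma^{n+1}$. Put $s_i=a_i/N$. We claim that, for $N$ large, every polynomial $R$ over $\Q$ of degree at most $n$ satisfies
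\begin{equation}\label{lift}
R\big(Y(s_0),\dots,Y(s_n)\big)=0\ \Longrightarrow\ R\big(Y(s_0)S_0,\dots,Y(s_n)S_n\big)=0\ \mbox{ for all }S_i\in\Gamma .
\end{equation}

Indeed, let $w_\alpha(s)$ be the monomials of degree at most $n$ in the entries of the matrices $Y(a_is)$. Their $\Q(s)$-span is stable under $d/ds$. Extract from them a basis $f_1,\dots,f_r$, and write $w_\alpha=\sum_kq_{\alpha k}f_k$ with $q_{\alpha k}\in\Q(s)$. Take $N$ so large that Theorem \ref{gfun} b) applies and $1/N$ is not a pole of any $q_{\alpha k}$. If $\sum_\alpha r_\alpha w_\alpha(1/N)=0$ with $r_\alpha\in\Q$, then $\sum_\alpha r_\alpha q_{\alpha k}(1/N)=0$ for every $k$. The identities $w_\alpha=\sum_kq_{\alpha k}f_k$ persist under analytic continuation, and (\ref{lift}) follows.

\smallskip
iii) {\em Conclusion.} Take $N$ large, so that moreover all the $h_{s_i}$ lie in $W$. Suppose that none of them is $l$-generic. Then there are rational rows $c_i$ such that the row $\phi_i=c_iY(s_i)$ annihilates $v$ but does not annihilate $\Gamma v$. The $n+1$ rows $\phi_i$ are linearly dependent. Choose a minimal dependent subfamily and let $E$ be its span.

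Dependence is expressed by the vanishing of minors, which are polynomials over $\Q$ of degree at most $n$ in the entries of the $Y(s_i)$. By (\ref{lift}), the subfamily stays dependent when one member $\phi_i$ is replaced by $\phi_iS$ with $S\in\Gamma$. The other members form a basis of $E$, so $\phi_iS\in E$. Hence $E$ is invariant under $\Gamma$. Since $E$ annihilates $v$, it annihilates $\Gamma v$. This is a contradiction.
\end{proof}

\section{Normal form of a center with homogeneous leading term}

In this section $\ty=(1,1)$ and $M=2m\ge4$. For formal diffeomorphisms or vector fields in the variable $\rho$, we write $a\equiv_nb$ if their coefficients agree up to and including that of $\rho^{n+1}$. A vector field has {\em order} $j$ if it starts with a nonzero multiple of $e_j$.

\begin{lemma}\label{central}
Let $\xi$ have order $j\ge1$, and let $v$ be a diffeomorphism tangent to the identity with $v^*\xi\equiv_{n+j}\xi$. Then $\log v\equiv_nt\xi$ for some $t\in\C$.
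\end{lemma}
\begin{proof}
Choose $t$ so that the logarithm of $v'=v\exp(-t\xi)$ has no term in $e_j$. We still have $v'^*\xi\equiv_{n+j}\xi$. Suppose that $\log v'$ has order $i\le n$. Then $i\ne j$, and $v'^*\xi-\xi$ has order $i+j$ because $[e_i,e_j]=(j-i)e_{i+j}$. This is impossible, so $v'\equiv_n\mathrm{id}$.
\end{proof}

Two tuples of elements of a group are {\em equivalent} if they are related by Hurwitz moves. These replace two consecutive entries $(a,b)$ by $(b,b^{-1}ab)$ or by $(aba^{-1},a)$. They preserve the product of the entries and the group they generate. Any subsequence can be brought unchanged to the front by such moves. If the product is the identity, the tuple is also equivalent to its cyclic rotations.

\begin{lemma}\label{group}
Let $j$ be odd and $k>j$. Let $g_1,\dots,g_{2m}$ be formal diffeomorphisms with $g_1\cdots g_{2m}=\mathrm{id}$ and $g_i\equiv_{j-1}\zeta\rho$. Let $G_1$ be the group of the elements of $\langle g_1,\dots,g_{2m}\rangle$ that are tangent to the identity. Assume that
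\begin{description}
\item[i)] some $v\in G_1$ satisfies $v\not\equiv_j\mathrm{id}$;
\item[ii)] every equivalent tuple $(g_i')$ satisfies $(g'_1\cdots g'_m)^2\equiv_{k+2j}\mathrm{id}$.
\end{description}
Then there is a vector field $\xi$ of order $j$ such that each $v\in G_1$ satisfies $\log v\equiv_kt\xi$ for some $t\in\C$.
\end{lemma}
\begin{proof}
We first prove that every subsequence $(a,b,c,d)$ of an equivalent tuple satisfies
\begin{equation}\label{comm}
(b^{-1}a)(dc^{-1})\equiv_{k+2j}(dc^{-1})(b^{-1}a).
\end{equation}
Bring it to the front and let $w$ be the product of the next $m-2$ entries. We compute modulo $\equiv_{k+2j}$. Put $\sigma=bcw$, $u=ab^{-1}$ and $u'=b\,dc^{-1}b^{-1}$. By ii), the four elements
\[
\sigma=bcw,\qquad u\sigma=acw,\qquad u'\sigma=bdw,\qquad uu'\sigma=adw
\]
have trivial square. So conjugation by $\sigma$ inverts $u$, $u'$ and $uu'$. It follows that $u$ and $u'$ commute, which gives (\ref{comm}) after conjugation by $b$.

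Next we show that some equivalent tuple starts with $(a,b,c,d)$, where $a\not\equiv_jb$ and $c\not\equiv_jd$. Otherwise, any two cyclically consecutive pairs with $g_i\not\equiv_jg_{i+1}$ would have an index in common. As $2m\ge4$, all the entries but one would then agree modulo $\equiv_j$ with a single $g$. The product relation shows that $g$ would generate the whole group modulo $\equiv_j$. But $\zeta^j\ne1$, so $g^M\equiv_j\mathrm{id}$, contrary to i).

Fix such a tuple and put $\xi=\log(b^{-1}a)$. A Hurwitz move on $(a,b)$ turns $b^{-1}a$ into $ba^{-1}$, and one on $(c,d)$ turns $dc^{-1}$ into $d^{-1}c$. So by (\ref{comm}), each of $b^{-1}a$, $ba^{-1}$ commutes with each of $dc^{-1}$, $d^{-1}c$ modulo $\equiv_{k+2j}$. The logarithms of these four elements have order $j$. By Lemma \ref{central} they are nonzero multiples of $\xi$ modulo $\equiv_{k+j}$.

Now $ba^{-1}$ is conjugate to $(b^{-1}a)^{-1}$ both by $a$ and by $b$. Likewise $d^{-1}c$ is conjugate to $(dc^{-1})^{-1}$ both by $c$ and by $d$. Hence each $g\in\{a,b,c,d\}$ multiplies $\xi$ by a constant modulo $\equiv_{k+j}$. The leading term determines this constant:
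\begin{equation}\label{eigen}
g^*\xi\equiv_{k+j}\zeta^j\xi .
\end{equation}
Any other entry $e$ differs modulo $\equiv_j$ from $c$ or from $d$. The same argument, applied to $(a,b,c,e)$ or to $(a,b,d,e)$, proves (\ref{eigen}) for $g=e$.

An element $v\in G_1$ is a word in the entries whose total exponent is divisible by $M$. Therefore $v^*\xi\equiv_{k+j}\xi$, and Lemma \ref{central} finishes the proof.
\end{proof}

Although the return map involves integrals of every length, those of length at most three are enough to obtain the complete normal form.

\begin{proposition}\label{NF}
Let $h$ be $3$-generic over $\Q$, and let (\ref{field}) be a center with rational Taylor coefficients. Then a radial change reduces (\ref{orb}) to $d\tilde\rho/\tilde\rho=\tilde\rho^{\,j}\omega$, with $j$ odd and $\omega$ of weight $j$, possibly zero.
\end{proposition}
\begin{proof}
All the changes below are defined over $\Q$ and preserve the condition $T_\gamma=\mathrm{id}$. As long as the first nonzero form of (\ref{orb}) is exact, we remove it by Lemma \ref{gauge} a). If this never stops, we obtain the statement with $\omega=0$. Otherwise we arrive at a first nonzero form $\omega_j$ that is not exact. By (\ref{chen}) we have $\int_\gamma\omega_j=0$, so $j$ is odd by Lemma \ref{nonzero}.

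Let $k>j$ and assume that $\omega_i=0$ for $j<i<k$. We show that $\omega_k$ can be removed.

Consider the words of (\ref{chen}) with $n\le k+2j$. A word that contains a letter $\omega_i$ with $i\ge k$ has length at most three. The remaining words are powers of $\omega_j$, and their integrals $(\int_\delta\omega_j)^l/l!$ vanish for $\delta\in\OO$. Since $T_\gamma=\mathrm{id}$ and $h$ is $3$-generic, we get
\begin{equation}\label{orbit}
T_\delta\equiv_{k+2j}\mathrm{id}\qquad\mbox{for all }\delta\in\OO .
\end{equation}

Here $C$ is an unramified cover of $\mathbb{P}^1\setminus\{z_1,\dots,z_{2m}\}$. A loop based at $z=0$ lifts to a path $\delta$ from $p$ to some point $\varepsilon p$, and we assign to it the diffeomorphism $\varepsilon T_\delta$. This is the holonomy of the exceptional divisor. It is a homomorphism if maps are composed in the order of the paths.

Choose standard loops $\lambda_1,\dots,\lambda_{2m}$ around the points $z_i$, contained in $\C\setminus(-\infty,0)$. We take them with trivial product, and with $\lambda_1\cdots\lambda_m$ homotopic to the boundary of the upper half-plane. Then $\gamma$ is the lift of $(\lambda_1\cdots\lambda_m)^2$, and the braids of the slit plane act on $(\lambda_i)$ by all the Hurwitz moves. Let $g_i$ be the holonomy of $\lambda_i$. Hypothesis i) of Lemma \ref{group} holds because $\omega_j$ is not exact, and hypothesis ii) follows from (\ref{orbit}).

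By (\ref{chen}) and (\ref{flow}), every $\delta\in\pi_1(C,p)$ satisfies
\[
\log T_\delta\equiv_k\Big(\int_\delta\omega_j\Big)e_j+\Big(\int_\delta\omega_k\Big)e_k .
\]
Lemma \ref{group} gives a constant $\kappa$ with $\int_\delta\omega_k=\kappa\int_\delta\omega_j$ for all $\delta$. So $\omega_k-\kappa\omega_j$ is exact. The constant $\kappa$ is rational, since both cohomology classes are defined over $\Q$.

By Lemma \ref{gauge} a) we may assume that $\omega_k=\kappa\omega_j$. If $\kappa\ne0$, a comparison of weights shows that $n=k-j$ is a multiple of $M$. Then $n$ is even, so $n\ne j$, and Lemma \ref{gauge} b) removes $\omega_k$.

The changes made at step $k$ are of the form $\tilde\rho=\rho+O(\rho^{k-j+1})$. Hence their composition converges formally.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gen1} we may assume that $h$ is $1$-generic over $K$.

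a) Here $|\ty|$ is odd. Equation (\ref{orb}) is invariant under $\iota$ exactly when $\omega_i=0$ for all odd $i$. In that case $T_\gamma=\mathrm{id}$. Indeed, the oval consists of an arc between two fixed points of $\iota$, followed by its mirror image traversed backwards. So a rationally reversible field has a center.

Conversely, let $\F$ have a center. Let $k$ be odd, and assume that $\omega_i=0$ for all odd $i<k$. Compare (\ref{orb}) with the equation formed by its even terms, whose return map is the identity. By (\ref{chen}),
\[
T_\gamma(\rho)=\rho+\rho^{k+1}\int_\gamma\omega_k+\cdots .
\]
So $\int_\gamma\omega_k=0$, and $\omega_k$ is exact by Lemma \ref{nonzero}. Lemma \ref{gauge} a) removes it by a change defined over $K$. By induction we obtain a radial change that removes all the odd terms.

b) Here $|\ty|$ is even and $\iota=-\mathrm{id}$. A monodromic point with an analytic first integral is a center. Conversely, let $\F$ be an odd field with a center. Then $\omega_i=0$ for odd $i$, and the changes of Lemma \ref{gauge} a) with $k$ even preserve this property. The first nonzero form $\omega_k$ has even weight and zero period on $\gamma$. By Lemma \ref{nonzero} it is exact, and we remove it. By induction (\ref{orb}) is reduced to $d\tilde\rho=0$, and Lemma \ref{back} a) applies.
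\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take the set of the polynomials that are $3$-generic over $\Q$. It is dense by Proposition \ref{gen3}. The necessity follows from Proposition \ref{NF} and Lemma \ref{back} b). For the sufficiency, Lemma \ref{back} b) reduces (\ref{orb}) to one term of odd weight, and then $T_\gamma=\mathrm{id}$ by (\ref{parity}) and (\ref{flow}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For each $k\equiv|\ty|\pmod 2$, fix over $K$ a linear complement of the exact forms in the space of forms of weight $k$, and a linear choice of primitives. Remove successively the exact parts of these $\omega_k$ by Lemma \ref{gauge} a). The coordinates of the remainders are polynomial functions on $E$, defined over $K$. By the proof of Theorem \ref{main}, their common zeros are centers, and they vanish at every center with coefficients in $K$.
\end{proof}

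\begin{proof}[Proof of Proposition \ref{sharp}]
By the Euler characteristic of the cyclic cover $C$, each weight space of $H^1(C)$ has dimension at least $2m-2\ge2$. So there is a real non-exact form $\omega$ of weight $j\equiv|\ty|\pmod2$ with $\int_\gamma\omega=0$. The form $\vartheta$ has no zeros on $C$. After adding a multiple of $M$ to $j$, we can therefore write $\omega=\mu\vartheta$, with $\mu$ a quasi-homogeneous polynomial of degree $M-|\ty|+j$. By (\ref{bern}) and (\ref{flow}), the field $\X_h+\mu\D$ has a center. It is odd if $t_1t_2$ is odd.

Some $T_\delta$ with $\delta\in\pi_1(C,p)$ is not the identity. Being tangent to the identity, it preserves no nonconstant series, so there is no first integral. Moreover, the least order of the fields $\log T_\delta$ is $j$, and this number is invariant under radial changes. For a rationally reversible field it is even, and for a field satisfying (\ref{iif}) it is odd by Lemma \ref{back} b). Since $j\equiv|\ty|\pmod2$, the remaining assertions follow.
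\end{proof}

\section{Example}

For cubic homogeneous leading terms, the polynomials to which Theorem \ref{main} applies can be given explicitly.

\begin{lemma}\label{quartic}
Let $\ty=(1,1)$, and let $h\in\HH^+(K)$ be a quartic form such that $h(1,z)$ has Galois group $S_4$ or $A_4$ over the number field $K$. Then the conclusions of Lemma \ref{nonzero} and of Theorem \ref{main} b) hold for $h$.
\end{lemma}
\begin{proof}
The proof of Theorem \ref{main} uses genericity only through Lemma \ref{nonzero}. So let $\omega$ be a form over $K$ of even weight $j$ with $\int_\gamma\omega=0$.

If $j\equiv0\pmod4$, then $\omega$ is a rational form in $z$ with poles only at the $z_i$. The sum of its residues at the two upper roots is zero. By Galois conjugation the sum of any two residues is zero. So all of them vanish and $\omega$ is exact.

If $j\equiv2\pmod4$, then $\omega$ descends to the elliptic curve $w^2h(1,z)=1$, where $w=x^2$. It is odd under $w\mapsto-w$, and its poles are fixed by this involution, so it has no residues. The image of $\gamma$ is a nonzero cycle of the complete curve, because the holomorphic form $\vartheta=w\,dz$ has positive period on it. By Schneider's theorem \cite{Sc}, a nonzero period of an elliptic curve over $\Qb$ and the corresponding quasi-period are linearly independent over $\Qb$. Hence $\omega$ is exact.
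\end{proof}

The form $h=x^4+xy^3+y^4$ is positive definite and has Galois group $S_4$ over $\Q$. Thus an odd perturbation of $\X_h$ with rational coefficients, of any degree, is a center only if it is analytically integrable. As an illustration, take
\begin{equation}\label{ex}
\dot x=-3xy^2-4y^3+x\mu,\qquad \dot y=4x^3+y^3+y\mu,\qquad \mu=\sum_{k=0}^4b_kx^{4-k}y^k .
\end{equation}

\begin{theorem}
The centers of (\ref{ex}) form a hyperplane of $\R^5$. If the $b_k$ are rational, the origin is a center if, and only if,
\[
3b_0-8b_2+6b_3=4b_0-b_1+4b_4=0 .
\]
\end{theorem}
\begin{proof}
By (\ref{bern}) and (\ref{flow}) the center condition is $\int_\gamma\mu\vartheta=0$. This linear equation is not trivial, since it fails for $\mu=h$. For rational $b_k$ it holds exactly when $\mu\vartheta$ is exact, by Lemma \ref{quartic}. As $\vartheta(\X_h)=4$ on $C$, Lemma \ref{poles} shows that this means $\mu=\nabla q\cdot\X_h$ for a quadratic form $q$.

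The images of $x^2$, $xy$ and $y^2$ are
\[
-6x^2y^2-8xy^3,\qquad 4x^4-2xy^3-4y^4,\qquad 8x^3y+2y^4 ,
\]
and their span is defined by the two equations of the statement. In this case $h/(1+2q)^2$ is an analytic first integral.
\end{proof}

\end{document}
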